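\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item{\it Proof.} }{\hfill$\lozenge$\end{list}}
\newcommand{\cdd}{\mathsf{cdd}}
\newcommand{\bw}{\mathsf{bw}}
\newcommand{\circum}{\mathsf{circ}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\del}{\backslash}

\title{Unavoidable minors in matroids of large\\ contraction-deletion-depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contraction-deletion-depth is a matroid analogue of treedepth, studied by Ding, Oporowski, and Oxley in 1995. We prove that every matroid of sufficiently large contraction-deletion-depth has a large \textsl{fan}, a large \textsl{uniform matroid} $U_{n,2n}$, a large \textsl{fat cycle}, or the dual of a large fat cycle as a minor. This confirms a conjecture of DeVos, Kwon, and Oum. We also show that a connected matroid with none of these minors breaks, after boundedly many deletions and contractions, into components that each have only small circuits or only small cocircuits.
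\end{abstract}

\section{Introduction}

The \textsl{treedepth} of a graph is the number of rounds needed to erase it if each round removes one vertex from every component. Long paths are the only reason for this number to be large.

An element of a matroid can be removed in two ways, so the same recursion gives three matroid parameters: \textsl{contraction-depth}, \textsl{deletion-depth}, and \textsl{contraction-deletion-depth}. They were studied by Ding, Oporowski, and Oxley~\cite{DOO}, who called the third one \textsl{type}, and by DeVos, Kwon, and Oum~\cite{DKO}. They also appear in work on block-structured integer programs~\cite{BKKPS}. The first two are well understood: a class has bounded contraction-depth exactly when its circuits have bounded size, and dually for deletion-depth~\cite{DKO}. Contraction-deletion-depth is more delicate. It can grow arbitrarily when we pass to a minor~\cite{BKP}, and no single kind of substructure accounts for it.

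DeVos, Kwon, and Oum~\cite[Section 5]{DKO} conjectured that four families of minors do account for it. The \textsl{fan} $F_n$ is the graph formed by an $n$-vertex path and one further vertex adjacent to all its vertices. The \textsl{fat cycle} $C_{n,n}$ arises from a cycle of length $n$ by replacing each edge with $n$ parallel edges. The conjectured list consists of $M(F_n)$, $U_{n,2n}$, $M(C_{n,n})$, and $M^*(C_{n,n})$. The closest earlier results that we know of are the following.
\begin{itemize}
\item Dittmann and Oporowski~\cite{DO} found the unavoidable minors for graphic matroids in 2002. In that case the uniform matroid does not occur.
\item Gollin, Hendrey, Mayhew, and Oum~\cite{GHMO}, extending work of Kwon, McCarty, Oum, and Wollan~\cite{KMOW} on binary matroids, proved that large \textsl{branch-depth} forces a large fan minor or large branch-width. This does not decide the conjecture even for bounded branch-width, since fat cycles have branch-depth two~\cite{BKP}.
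\end{itemize}

We prove the conjecture for all matroids.

\begin{theorem}\label{thm:main}
For every integer $n\ge 3$ there is an integer $f_1(n)$ such that every matroid of contraction-deletion-depth greater than $f_1(n)$ has a minor isomorphic to $M(F_n)$, $U_{n,2n}$, $M(C_{n,n})$, or $M^*(C_{n,n})$.
\end{theorem}

The parameter is unbounded on each of the four families, so we obtain a characterization.

\begin{theorem}\label{thm:classes}
A minor-closed class of matroids has bounded contraction-deletion-depth if and only if, for some $n\geq 3$, it contains none of $M(F_n)$, $U_{n,2n}$, $M(C_{n,n})$, and $M^*(C_{n,n})$.
\end{theorem}

We derive Theorem~\ref{thm:main} from a stronger statement. It says that deletions and contractions need to be mixed only on a bounded set of elements. Afterwards each component can be finished with one of the two operations alone.

\begin{theorem}\label{thm:structure}
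For every integer $n\ge 3$ there is an integer $f_2(n)$ with the following property. Let $M$ be a connected matroid with no minor isomorphic to $M(F_n)$, $U_{n,2n}$, $M(C_{n,n})$, or $M^*(C_{n,n})$. Then there are disjoint sets $C,D\subseteq E(M)$ with $|C\cup D|\le f_2(n)$ such that each component of $M/C\del D$ has no circuit of size at least $2n$ or has no cocircuit of size at least $2n$.
\end{theorem}

We do not try to optimize the functions. We show in Section~\ref{sec:compare} that none of the four families can be omitted, and that $f_1$ must grow at least exponentially.

\medskip

Let us outline the proof. It resembles that of the theorem of Hatzel, Kwon, Lee, and Wiederrecht~\cite{HKLW} on digraphs of large cycle rank. They reduce to bounded directed treewidth and apply an Erd\H{o}s--P\'osa argument to find disjoint strongly connected pieces. They then control the links between the pieces by a \textsl{mixed chain}, an intermediate structure with two kinds of links that can be extended step by step and contains an obstruction once it is long. We use a matroid version of the Erd\H{o}s--P\'osa argument, and we borrow the name mixed chain for a similar structure.

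The main difficulty is that a separation of small order in a matroid need not be destroyed by removing few elements. Fat cycles are an example. Thus the Erd\H{o}s--P\'osa argument has no hitting set to start from. We overcome this by proving that, in the absence of the four minors, every element lies in a small circuit or a small cocircuit (Theorem~\ref{thm:small}). It follows that any separation of order $w$ can be cut by $\mathcal{O}_n(w)$ deletions and contractions.

The same theorem lets us grow a mixed chain, which here is a path in a fundamental graph. Each step costs a bounded number of removals. Hence the growth continues as long as some parameter is large, provided that the parameter is minor-monotone and drops slowly under removals. We call such a parameter a \textsl{gauge}. Growing a path while retaining a complicated component resembles the lollipop arguments of~\cite{KMOW,GHMO}, but we need no bound on the width. Long mixed chains contain obstructions, so every gauge is bounded.

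We apply this twice. The first gauge is branch-width, and this takes the place of the grid theorem in~\cite{HKLW}. The second is the logarithm of the packing number of connected minors having both a large circuit and a large cocircuit. The Erd\H{o}s--P\'osa argument then gives Theorem~\ref{thm:structure}.

\medskip

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:obs} shows that the four families have large depth and gives criteria for finding them. Section~\ref{sec:small} produces small circuits and cocircuits, and Section~\ref{sec:chains} treats mixed chains. The main theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:compare} compares the families, and Section~\ref{sec:conclusion} lists some questions.

\section{Preliminaries}\label{sec:prelim}

Matroids are finite, and we follow Oxley~\cite{Oxley}. We write $[k]=\{1,\dots,k\}$, and abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$. To \emph{remove} a set is to contract some of its elements and delete the others. Connected matroids are non-empty, and we identify a component with the restriction to it. Let $\lambda_M(X)=r(X)+r(E(M)\setminus X)-r(M)$. A set $X$ is a \emph{separator} if $\lambda_M(X)=0$. Sets $X_1,\dots,X_k$ are \emph{skew} if $r(X_1\cup\dots\cup X_k)=r(X_1)+\dots+r(X_k)$. Let $\circum(M)$ be the size of a largest circuit of $M$, or $1$ if there is none.

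We use the following standard facts freely.
\begin{itemize}
\item The cocircuits of $M/X$ are the cocircuits of $M$ disjoint from $X$. Each circuit of $M/C\del D$ equals $Z\setminus C$ for a circuit $Z$ of $M\del D$. If $Z$ is a circuit of $M$, then $Z\setminus X$ is a union of circuits of $M/X$, and is a circuit if $X\subsetneq Z$.
\item If $X$ and $Y$ are disjoint and skew, then $(M/X)|Y=M|Y$.
\item If $A$ is a separator of $M$, then $M|A$ is the only minor with ground set $A$, and $A\cap E(N)$ is a separator of every minor $N$.
\item Let $M$ be connected with at least two elements. For every $e$, one of $M\del e$ and $M/e$ is connected. The first is connected if $e$ lies in a circuit of size two, and the second if $e$ lies in a cocircuit of size two.
\end{itemize}

The next lemma gathers four elementary statements. We include proofs for completeness.

\begin{lemma}\label{lem:basic}
Let $M$ be a matroid and $e\in E(M)$.
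\begin{enumerate}[(1)]
\item For every $X\subseteq E(M)$, we have $\circum(M)\le (r(X)+1)\,\circum(M/X)$.
\item If $M$ is connected and $K$ is a component of $M/e$, then $M|(K+e)$ is connected.
\item If $M$ is connected and $|E(M)|\ge2$, then $e$ lies in a circuit of size at least $\circum(M)/2+1$.
\item If $N_1\oplus\dots\oplus N_k$ is a minor of $M$, then each of $M/e$ and $M\del e$ has the direct sum of some $k-1$ of the $N_i$ as a minor.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z$ be a circuit. The matroid $(M/X)|(Z\setminus X)$ has no coloops and has corank at most $r(X)+1-|Z\cap X|$. So it is covered by that many fundamental circuits, and the bound follows.

(2) Since $\lambda_{M/e}(K)=0<\lambda_M(K)$, we have $e\in\cl(K)$. Thus $e$ is neither a loop nor a coloop of $M|(K+e)$, and contracting it gives a connected matroid.

(3) Let $Z$ be a largest circuit. We may assume $e\notin Z$. Let $N$ be a minimal connected minor that contains $e$ and has $Z$ as a circuit. Suppose that $x\in E(N)\setminus(Z+e)$. Then $N\del x$ is disconnected, so $N/x$ is connected. As $Z$ lies in one component of $N\del x$ and $N$ is connected, $x\notin\cl_N(Z)$. So $Z$ is a circuit of $N/x$, contrary to minimality. Hence $E(N)=Z+e$. Now $N/e$ has corank two and no coloops, so $Z$ is the union of two of its circuits. Each is a proper subset of $Z$, and so forms a circuit of $N$ with $e$. The larger one extends to the required circuit of $M$.

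(4) By duality it suffices to treat $M/e$. Let $N=N_1\oplus\dots\oplus N_k$. The claim is clear if $e\in E(N)$ or if $N$ is a minor of $M/e$. Otherwise $N=N^+\del e$ for a minor $N^+$ of $M$ in which $e$ is neither a loop nor a coloop. Take a basis of $N$. The fundamental circuit of $e$ meets some $E(N_i)$. Then $e$ is a coloop of $N^+\del E(N_i)$, so $N^+/e\del E(N_i)=N\del E(N_i)$.
\end{proof}

\subsection{Fundamental graphs}

For a basis $B$ of $M$, the \emph{fundamental graph} $G(M,B)$ is the bipartite graph on $E(M)$ in which $y\notin B$ is adjacent to the other elements of its fundamental circuit. It equals $G(M^*,E(M)\setminus B)$, and its components are those of $M$. Contracting an element of $B$ or deleting an element outside $B$ deletes the corresponding vertex.

If $G(M,B)$ is a forest, then this graph and $B$ determine $M$. This follows by induction, because an isolated vertex is a loop or a coloop, and a leaf is in parallel or in series with its neighbor.

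\begin{theorem}[Galvin, Rival, and Sands~\cite{GRS}]\label{thm:GRS}
For every $t$ there is an integer $h$ such that every graph containing a path on $h$ vertices has an induced path on $t$ vertices or a $K_{t,t}$ subgraph.
\end{theorem}

\subsection{Contraction-deletion-depth}

The \emph{contraction-deletion-depth} $\cdd(M)$ is defined recursively.
\begin{itemize}
\item If $E(M)=\emptyset$, then $\cdd(M)=0$.
\item If $M$ is connected, then $\cdd(M)=1+\min_{e\in E(M)}\min\{\cdd(M/e),\cdd(M\del e)\}$.
\item Otherwise, $\cdd(M)$ is the maximum of $\cdd(K)$ over the components $K$ of $M$.
\end{itemize}
We have $\cdd(M^*)=\cdd(M)$, and removing $k$ elements lowers $\cdd$ by at most $k$.

\subsection{Branch-width}

A \emph{branch-decomposition} of $M$ is a rooted tree with leaf set $E(M)$ in which every non-leaf has two children. For a node $u$, let $A_u$ be the set of leaves descending from $u$. The \emph{width} is $\max_u\lambda_M(A_u)$, and $\bw(M)$ is the least width of a branch-decomposition. This is one less than the value in the usual convention. The empty matroid has branch-width $0$. Branch-width is invariant under duality and does not increase under taking minors.

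\section{Fans, uniform matroids, fat cycles, and their duals}\label{sec:obs}

The matroid $M^*(C_{n,n})$ is the cycle matroid of $n$ internally disjoint paths of length $n$ with the same two ends. We first check that the four families are obstructions.

\begin{lemma}\label{lem:lower}
For $n\ge3$, we have $\cdd(M(F_n))\ge\lfloor\log_2 n\rfloor+1$, $\cdd(U_{n,2n})\ge n$, and $\cdd(M(C_{n,n}))=\cdd(M^*(C_{n,n}))\ge n-1$.
\end{lemma}
\begin{proof}
The matroid $M(F_{2k})$ has $M(F_k)\oplus M(F_k)$ as a minor. By Lemma~\ref{lem:basic}(4) and induction, every matroid with an $M(F_{2^j})$-minor has depth at least $j+1$.

Removing fewer than $n$ elements from $U_{n,2n}$ leaves a connected matroid.

Let $\mathcal{C}_j$ consist of the cycle matroids of cycles of length at least $j+1$ with each edge replaced by at least $j$ parallel edges. For $j\ge1$ its members are connected. For $j\ge 2$, removing an element leaves a component in $\mathcal{C}_{j-1}$. So members of $\mathcal{C}_j$ have depth at least $j$, and $M(C_{n,n})\in\mathcal{C}_{n-1}$.
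\end{proof}

From here to the end of Section~\ref{sec:proof}, we fix $n\ge3$. All constants may depend on $n$.

The spokes of $F_n$ form a basis whose fundamental graph is a path on $2n-1$ vertices. Let $F_n^+$ be obtained by doubling the spoke at one end. Its fundamental graph is a path on $2n$ vertices, so $M(F_n^+)$ is isomorphic to its dual. We call a matroid \emph{$n$-free} if it has no minor isomorphic to $M(F_n^+)$, $U_{n,2n}$, $M(C_{n,n})$, or $M^*(C_{n,n})$. This property is closed under minors and duality. Every matroid with none of the four minors of Theorem~\ref{thm:main} is $n$-free.

An induced path on $2n$ vertices in a fundamental graph yields an $M(F_n^+)$-minor. So Theorem~\ref{thm:GRS} gives the following.

\begin{lemma}\label{lem:path}
For every $t$ there is an integer $h_t$ such that, in a fundamental graph of an $n$-free matroid, the vertex set of every path on $h_t$ vertices induces a graph with a $K_{t,t}$ subgraph.
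\end{lemma}

\begin{lemma}\label{lem:sparse}
For every $\Delta\ge1$ there is an integer $\sigma(\Delta)$ such that the following holds. If an $n$-free matroid $M$ has a basis $B$ such that every element outside $B$ has at most $\Delta$ neighbors in $G(M,B)$, then $\circum(M)\le\sigma(\Delta)$ and $\cdd(M)\le\sigma(\Delta)$.
\end{lemma}
\begin{proof}
Let $G=G(M,B)$ and $h=h_{\Delta+1}$. By Lemma~\ref{lem:path}, a longest path of $G$ has $j<h$ vertices. We show by induction on $j$ that both parameters are at most $(h\Delta+1)^j$. We may assume that $M$ is connected and $j\ge2$.

Let $P$ be a longest path, and let $X$ be the set of neighbors of $V(P)\setminus B$. Then $V(P)\cap B\subseteq X\subseteq B$ and $|X|\le h\Delta$. The graph $G-X$ is a fundamental graph of $M/X$, and the remaining vertices of $P$ are isolated in it. Two longest paths of a connected graph intersect, so $G-X$ has no path on $j$ vertices. The bounds follow from the induction hypothesis, Lemma~\ref{lem:basic}(1), and $\cdd(M)\le|X|+\cdd(M/X)$.
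\end{proof}

The next lemma is our source of $M^*(C_{n,n})$-minors.

\begin{lemma}\label{lem:theta}
Let $M$ be $n$-free and $Q\subseteq E(M)$. Let $Z_1,\dots,Z_k$ be skew circuits of $M/Q$, each of size at least $n$ and independent in $M$. Then $k\le(n-1)|Q|$.
\end{lemma}
\begin{proof}
Enumerate $Q$ as $q_1,q_2,\dots$. For each $i$, take the least $j$ such that $Z_i$ is dependent in $M/\{q_1,\dots,q_j\}$. If $k>(n-1)|Q|$, then we may assume that $Z_1,\dots,Z_n$ have the same $j$. Let $M'=M/\{q_1,\dots,q_{j-1}\}$. Proper subsets of $Z_i$ are independent even in $M/Q$, so $Z_i+q_j$ is a circuit of $M'$ for $i\in[n]$.

Choose $z_i\in Z_i$. By skewness, $\{q_j\}\cup\bigcup_{i\in[n]}(Z_i-z_i)$ is a basis of the restriction of $M'$ to $\{q_j\}\cup Z_1\cup\dots\cup Z_n$. Its fundamental graph is the tree in which each $z_i$ is adjacent to $q_j$ and to the rest of $Z_i$. Hence this restriction is the cycle matroid of an edge $q_j$ together with $n$ internally disjoint paths $Z_1,\dots,Z_n$ joining its ends. It has an $M^*(C_{n,n})$-minor, a contradiction.
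\end{proof}

For the other two families we use thick sets. A set $X\subseteq E(M)$ is \emph{thick} if every flat that does not contain $X$ misses at least $n$ elements of $X$. If $X$ is thick in $M$, then $X\setminus C$ is thick in $M/C$. This notion is a variant of the one used by Geelen and Kabell~\cite{GK} and Geelen and Nelson~\cite{GN}, and the next proof is their covering argument.

\begin{lemma}\label{lem:thick}
For every $\rho\ge1$ there is an integer $\theta(\rho)$ such that, in an $n$-free matroid, every set of at least $\theta(\rho)$ non-loops with rank at most $\rho$ contains a non-empty thick set of rank less than $n$.
\end{lemma}
\begin{proof}
Let $\theta(1)=n$ and $\theta(\rho)=2^{\rho+n}\theta(\rho-1)$. The case $\rho=1$ is clear. Let $Y$ be such a set. By induction we may assume that $r(Y)=\rho\ge2$. Take a maximal $W\subseteq Y$ such that the restriction to $W$ is uniform of rank $\rho$.

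If $|W|\ge\rho+n$, then $W$ is thick, and $\rho<n$ because there is no $U_{n,2n}$-minor. Otherwise, by maximality, each element of $Y$ is spanned by $\rho-1$ elements of $W$. One of these at most $2^{\rho+n}$ flats of rank $\rho-1$ contains $\theta(\rho-1)$ elements of $Y$, and we apply induction.
\end{proof}

\begin{lemma}\label{lem:fat}
Let $X_1,\dots,X_k$ be skew thick sets whose union spans an $n$-free matroid $M$, and let $B_i$ be a basis of $X_i$. Then every fundamental circuit with respect to $B=B_1\cup\dots\cup B_k$ meets fewer than $n$ of the sets $B_i$.
\end{lemma}
\begin{proof}
Suppose that the fundamental circuit of $y$ contains $b_i\in B_i$ for each $i\in[n]$. Contract $B\setminus\{b_1,\dots,b_n\}$. At least $n$ elements of $X_i$ lie outside $\cl(B-b_i)$, and they now belong to the parallel class of $b_i$. Moreover, $\{y,b_1,\dots,b_n\}$ is a circuit. After contracting $y$, we find $M(C_{n,n})$ as a restriction, a contradiction.
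\end{proof}

\section{Small circuits and small cocircuits}\label{sec:small}

The aim of this section is Theorem~\ref{thm:small}. We begin by showing that a long circuit cannot be surrounded by large cocircuits.

\begin{lemma}\label{lem:spanned}
There is an integer $\ell\ge 2$ such that every $n$-free matroid $M$ that is spanned by its thick sets of rank less than $n$ satisfies $\circum(M)<\ell$.
\end{lemma}
\begin{proof}
Let $\sigma=\sigma(n^2)$. We prove by induction on $a\in\{0,\dots,n-1\}$ that $\circum(M)\le\sigma^a$ whenever $M$ is spanned by its thick sets of rank at most $a$. Then $\ell=\sigma^{n-1}+1$ works. The case $a=0$ is trivial.

Let $a\ge1$ and let $Z$ be a circuit. The hypothesis survives contraction, so after contracting a basis of $M/Z$ we may assume that $Z$ spans $M$. Choose a maximal skew family $X_1,\dots,X_k$ of thick sets with ranks in $[a]$, and let $X$ be its union.

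Let $C\subseteq Z\setminus X$ be a basis of $M/X$. In $M/C$, the sets $X_i$ are skew and thick, their union spans, and $Z\setminus C$ is a circuit of size $r_M(X)+1$. By Lemma~\ref{lem:fat}, $M/C$ has a basis for which each element outside it has at most $n^2$ neighbors. Lemma~\ref{lem:sparse} gives $r_M(X)+1\le\sigma$.

By maximality, no thick set with rank in $[a]$ is skew to $X$. So $M/X$ is spanned by thick sets of rank at most $a-1$. By Lemma~\ref{lem:basic}(1) and induction, $|Z|\le\sigma\cdot\sigma^{a-1}$.
\end{proof}

Fix this $\ell$, and let $\tau=\theta(\ell)$. An element is \emph{heavy} if every cocircuit containing it has more than $\tau$ elements.

\begin{lemma}\label{lem:heavy}
Let $M$ be $n$-free.
\begin{enumerate}[(1)]
\item Every circuit of $M$ contains fewer than $\ell$ heavy elements.
\item $M$ has at most $\tau\cdot r(M)$ pairwise disjoint circuits of size at least $\ell$.
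\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that a circuit contains a set $Z$ of $\ell$ heavy elements. Contract the rest of this circuit, and then contract further elements until $Z$ is a spanning circuit. Call the result $N$. Every cocircuit of $N$ meets $Z$ and is a cocircuit of $M$, so it has more than $\tau$ elements. As $r(N)<\ell$, Lemma~\ref{lem:thick} shows that it contains a non-empty thick set of rank less than $n$. Thus no hyperplane contains all such sets, and they span $N$. This contradicts Lemma~\ref{lem:spanned}.

(2) Delete cocircuits of size at most $\tau$, one at a time, until none is left. Each deletion lowers the rank, so at most $\tau\cdot r(M)$ elements are deleted. All elements of the resulting matroid are heavy. By (1), every circuit of $M$ of size at least $\ell$ contains a deleted element.
\end{proof}

\begin{theorem}\label{thm:small}
There is an integer $s$ such that every element of an $n$-free matroid lies in a circuit or a cocircuit of size at most $s$.
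\end{theorem}
\begin{proof}
Let
\[
L=n\ell,\qquad a=\tau+n,\qquad t=(a+1)(aL+1)^L,\qquad \rho=tL+1,\qquad s=\rho+\tau\rho^2.
\]
Suppose that $M$ is $n$-free and that every circuit and every cocircuit containing $e$ has more than $s$ elements. In a minor containing $e$, a \emph{route} is a set $P$ with $e\notin P$ such that $P+e$ is a circuit.

\begin{claim}\label{cl:routes}
Some contraction $N$ of $M$ that contains $e$ has $t$ pairwise disjoint routes of size $L$.
\end{claim}
\begin{clproof}
Consider contractions $N$ containing $e$, together with $j\le t$ disjoint routes of size $L$, such that the following holds: if $Q$ consists of $e$ and these routes, then every route of $N$ disjoint from $Q$ has size at least $L$. One choice is $N=M$ and $j=0$. Choose $j$ maximum and then $E(N)$ minimal, and suppose that $j<t$. Then every route disjoint from $Q$ has size greater than $L$.

Suppose that $x\notin\cl_N(Q)$. Contracting $x$ does not change the restriction to $Q$. If $P$ is a route of $N/x$ disjoint from $Q$, then $P$ or $P+x$ is a route of $N$, so $|P|\ge L$. This contradicts minimality. Hence $Q$ spans $N$. It follows that $r(N)\le|Q|\le\rho$, and that every route has size at most $\rho$.

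Every cocircuit of $N$ containing $e$ has more than $s$ elements. So for every set $Y$ with $e\in Y$ and $|Y|\le s$, some route avoids $Y$. We can therefore greedily choose $\tau\rho+1$ disjoint routes that avoid $Q$. They are circuits of $N/e$ of size greater than $\ell$, contradicting Lemma~\ref{lem:heavy}(2).
\end{clproof}

Fix $N$ and a family $\mathcal{P}$ of $t$ routes as in the claim.

\begin{claim}\label{cl:skew}
There are a set $Q\ni e$ and a family $\mathcal{S}\subseteq\mathcal{P}$ with $|\mathcal{S}|>a|Q|$ whose members are disjoint from $Q$ and skew in $N/Q$.
\end{claim}
\begin{clproof}
Let $Q_0=\{e\}$. Given $Q_i$, let $\mathcal{P}_i$ consist of the members of $\mathcal{P}$ disjoint from $Q_i$. Let $\mathcal{S}_i$ be a maximal subfamily of $\mathcal{P}_i$ that is skew in $N/Q_i$. If $|\mathcal{S}_i|>a|Q_i|$, we are done. Otherwise let $Q_{i+1}=Q_i\cup\bigcup\mathcal{S}_i$. Thus $|Q_i|\le(aL+1)^i$ throughout.

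By maximality, each member of $\mathcal{P}_{i+1}$ has smaller rank in $N/Q_{i+1}$ than in $N/Q_i$. So if we reach $i=L-1$, all members of $\mathcal{P}_i$ have rank $0$ in $N/Q_i$. Then $\mathcal{S}_i=\mathcal{P}_i$, and $|\mathcal{P}_i|\ge t-|Q_i|>a|Q_i|$.
\end{clproof}

Routes are independent in $N$. By Lemma~\ref{lem:theta}, at most $(n-1)|Q|$ members of $\mathcal{S}$ contain a circuit of $N/Q$ of size at least $n$. Let $\mathcal{S}'$ consist of the other members. Then $|\mathcal{S}'|>\tau|Q|$.

For $P\in\mathcal{S}'$, let $B_P$ be a basis of $(N/Q)|P$. Since $P$ is a circuit of $N/e$, the matroid $(N/Q)|P$ has no coloops. So it is covered by its $|P\setminus B_P|$ fundamental circuits, each of size less than $n$. Hence $|P\setminus B_P|\ge L/n=\ell$.

Let $B=\bigcup_{P\in\mathcal{S}'}B_P$. By skewness, $B\setminus B_P$ is independent in $N/(Q\cup P)$, and hence is skew to $P$ in $N/e$. Therefore $P\setminus B_P$ is a circuit of $N/(B+e)$. All these circuits lie in $\cl_N(Q\cup B)$, so their union has rank at most $|Q|$ in $N/(B+e)$. They are disjoint and there are more than $\tau|Q|$ of them. This contradicts Lemma~\ref{lem:heavy}(2).
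\end{proof}

Fix this $s$. We can now cut any separation of small order, working on whichever side we like.

\begin{lemma}\label{lem:cut}
Let $M$ be $n$-free and let $A\subseteq E(M)$ satisfy $\lambda_M(A)\le w$. Then we can remove at most $ws$ elements of $A$ so that the rest of $A$ becomes a separator.
\end{lemma}
\begin{proof}
It suffices to lower $\lambda_M(A)$, when it is positive, by removing at most $s$ elements of $A$. Let $A'=E(M)\setminus A$. Some circuit $Z$ meets both $A$ and $A'$. Choose $e\in Z\cap A'$. Let $N$ be obtained by contracting $(Z\cap A')-e$ and deleting $A'\setminus Z$. Then $E(N)=A+e$.

By Theorem~\ref{thm:small}, there is a set $S\subseteq A$ with $|S|<s$ such that $S+e$ is a circuit or a cocircuit of $N$. Dualizing $M$ and $N$ if necessary, we assume that it is a circuit. Then $S$ is independent in $N$ and dependent in $N/e$. Hence it is independent in $M$ and dependent in $M/A'$, so $r(S\cup A')<r(S)+r(A')$. Consequently,
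\[
\lambda_{M/S}(A\setminus S)=r(A)+r(S\cup A')-r(S)-r(M)<\lambda_M(A).\qedhere
\]
\end{proof}

\section{Mixed chains}\label{sec:chains}

We now define the intermediate structure, bound its length, and show how to extend it.

\paragraph{Mixed chains.}
A \emph{mixed chain of length $m$} on a matroid $N$ consists of a basis $B$, a path $v_1\cdots v_m$ in $G(N,B)$, a set $I\subseteq[m]$, and a partition of $E(N)\setminus\{v_1,\dots,v_m\}$ into sets $X_i$ of size $\tau$ for $i\in I$. We say that $v_i$ and the elements of $X_i$ have \emph{level} $i$. We require the following.
\begin{enumerate}[(C1)]
\item For $i\in I$, the element $v_i$ is adjacent to all of $X_i$.
\item Every edge of $G(N,B)$ is an edge of the path, or joins some $v_i$ with $i\in I$ to an element of level at least $i$.
\end{enumerate}
The chain \emph{starts} at $v_1$. Replacing $B$ by its complement gives a mixed chain on $N^*$.

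\begin{lemma}\label{lem:short}
Every mixed chain on an $n$-free matroid $N$ has length less than $h_{\ell+1}$.
\end{lemma}
\begin{proof}
Let $Y=\{v_i:i\in I\}\cap B$. We claim that every element of $Y$ is heavy. Let $H$ be a hyperplane not containing $Y$, and take the least $j$ with $v_j\in Y\setminus H$. Let $x\in X_j$. By (C1), $x\notin B$ and the fundamental circuit of $x$ contains $v_j$. By (C2), its elements other than $x$ and $v_j$ belong to $Y$ and have smaller level, so they lie in $H$. Thus $x\notin H$. The cocircuit $E(N)\setminus H$ therefore contains $X_j+v_j$, which proves the claim.

By Lemma~\ref{lem:heavy}(1), each element outside $B$ has fewer than $\ell$ neighbors in $Y$. Together with the dual statement, this shows that every element has fewer than $\ell$ neighbors in $\{v_i:i\in I\}$. By (C2), each $v_j$ then has at most $\ell$ neighbors among $v_1,\dots,v_{j-1}$. So the graph induced on the path has no $K_{\ell+1,\ell+1}$ subgraph, and Lemma~\ref{lem:path} applies.
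\end{proof}

\paragraph{Gauges.}
A \emph{gauge} is a function $p$ from connected $n$-free matroids to non-negative integers with the following properties.
\begin{enumerate}[(P1)]
\item $p(M^*)=p(M)$, and $p(M)=0$ if $|E(M)|=1$.
\item $p(N)\le p(M)$ if $N$ is a minor of $M$.
\item If $|E(M)|\ge2$ and $e\in E(M)$, then $M/e$ has a component $K$ with $p(K)\ge p(M)-1$.
\end{enumerate}
By duality, (P3) also holds for $M\del e$. For the rest of this section, $p$ is a gauge.

\begin{lemma}\label{lem:pair}
Let $M$ be connected and $n$-free, let $Z$ be a circuit with $|Z|\ge2$, and let $e\in Z$. Then there is $f\in Z-e$ such that the component $N$ of $M/(Z\setminus\{e,f\})$ containing the circuit $\{e,f\}$ satisfies $p(N)\ge p(M)-|Z|$.
\end{lemma}
\begin{proof}
Choose a maximal $C\subseteq Z-e$ such that $|Z\setminus C|\ge2$ and the component $M_1$ of $M/C$ containing the circuit $Z\setminus C$ satisfies $p(M_1)\ge p(M)-|C|$. The empty set is a candidate. Pick $f\in Z\setminus(C+e)$ and let $Y=Z\setminus(C\cup\{e,f\})$. If $Y=\emptyset$, we are done.

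Otherwise, (P3) gives a component $K$ of $M_1/f$ with $p(K)\ge p(M)-|C|-1$. By the maximality of $C$, the circuit $Y+e$ of $M_1/f$ lies in another component. So $Y$ is independent and skew to $K$ in $M_1/f$, and hence $Y$ is skew to $K+f$ in $M_1$. Thus $M_1|(K+f)$ is a restriction of $M/(C\cup Y)$. It is connected by Lemma~\ref{lem:basic}(2), so it lies in $N$. Hence $K$ is a minor of $N$, and (P2) finishes the proof.
\end{proof}

Let $d=(\tau+1)(s+2)$. The two outcomes of the next lemma supply the two kinds of links in a mixed chain.

\begin{lemma}\label{lem:extend}
Let $M$ be connected and $n$-free with $p(M)>d$, and let $e\in E(M)$. Then $M$ has a minor $M'$ containing $e$ for which one of the following holds.
\begin{enumerate}[(a)]
\item $M'$ has a cocircuit $\{e,f\}$ of size two, $M''=M'/e$ is connected, and $p(M'')\ge p(M)-d$.
\item $M'$ has a circuit $\{e,y,f\}$ of size three and a set $X$ of $\tau$ further elements parallel to $e$, the matroid $M''=M'/e\del(X+y)$ is connected, and $p(M'')\ge p(M)-d$.
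\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (a) is impossible, and let $p_j=p(M)-j(s+2)$. For $j=0,\dots,\tau$, we construct a minor $M_j$ containing $e$ and a set $X_j$ of $j$ further elements parallel to $e$, such that $M_j\del X_j$ is connected and $p(M_j\del X_j)\ge p_j$. Start with $M_0=M$.

Suppose that $M_j$ is given, where $j\le\tau$. By (P3) and Lemma~\ref{lem:basic}(2), $M_j\del X_j$ has a restriction $N$ containing $e$ such that both $N$ and $N/e$ are connected and
\[
p(N)\ge p(N/e)\ge p_j-1>0.
\]
In particular, $N/e$ has at least two elements and no loops. By Theorem~\ref{thm:small}, $e$ lies in a circuit or cocircuit $Z$ of $N$ with $2\le|Z|\le s$.

If $Z$ is a cocircuit, then the dual of Lemma~\ref{lem:pair} gives a connected minor $M'$ with a cocircuit $\{e,f\}$ and $p(M')\ge p_j-1-s$. Then $M'/e$ is connected, and $p(M'/e)\ge p_{j+1}\ge p(M)-d$. This is (a). So $Z$ is a circuit.

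\medskip
\textbf{Case 1.} $j<\tau$.

Lemma~\ref{lem:pair} gives a connected minor $N'$ of $N$ with a circuit $\{e,f\}$ and $p(N')\ge p_j-1-s$. Then $N'\del f$ is connected and $p(N'\del f)\ge p_{j+1}$. Let $M_{j+1}$ be obtained from $M_j$ by the removals that turn $M_j\del X_j$ into $N'$. As $e$ is not a loop of $N'$, the elements of $X_j$ stay parallel to $e$. Let $X_{j+1}=X_j+f$.

\medskip
\textbf{Case 2.} $j=\tau$.

The set $Z-e$ is a circuit of $N/e$, so it has at least two elements. Choose $y\in Z-e$, and apply Lemma~\ref{lem:pair} to $N/e$, $Z-e$, and $y$. We obtain $f$ and a component $K$ of $N/(Z\setminus\{y,f\})$ that contains the circuit $\{y,f\}$ and satisfies $p(K)\ge p_\tau-1-s$. Let $X=X_\tau$, and let $M'$ be the restriction of $M_\tau/(Z\setminus\{e,y,f\})$ to $K\cup X\cup\{e\}$. Then $\{e,y,f\}$ is a circuit of $M'$, the elements of $X$ are parallel to $e$, and $M''=K\del y$ is connected with $p(M'')\ge p_{\tau+1}=p(M)-d$. This is (b).
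\end{proof}

Let $g=d\cdot h_{\ell+1}$.

\begin{theorem}\label{thm:gauge}
For every gauge $p$ and every connected $n$-free matroid $M$, we have $p(M)<g$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:short}, it suffices to prove the following by induction on $m\geq 1$.
\begin{itemize}
\item[$(\ast)$] If $p(M)>(m-1)d$ and $e\in E(M)$, then some minor of $M$ carries a mixed chain of length at least $m$ starting at $e$. Moreover, we may prescribe whether $e$ belongs to its basis.
\end{itemize}
By duality, it is enough to find a chain whose basis contains $e$. If $m=1$, then $M$ has at least two elements, so $e$ is not a loop and $M|\{e\}$ works.

Let $m\ge2$, and take $M'$, $M''$, and $f$ from Lemma~\ref{lem:extend}. By induction, a minor $N''=M''/C\del D$ carries a mixed chain of length at least $m-1$ that starts at $f$ and has basis $B''$. We prescribe $f\notin B''$ in outcome (a) and $f\in B''$ in outcome (b). We may take $C$ independent in $M''$. Let $N=M'/C\del D$ and $B=B''+e$. Then $C\cup B$ is independent in $M'$, and $B$ is a basis of $N$. The subgraph of $G(N,B)$ induced on $E(N'')$ is $G(N'',B'')$.

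In outcome (a), a circuit of $M'$ contains $e$ if and only if it contains $f$, since $\{e,f\}$ is a cocircuit. The same then holds in $N$. As $f\notin B$, the only neighbor of $e$ in $G(N,B)$ is $f$. We put $e$ at the front of the path and do not add its index to $I$.

In outcome (b), $C$ is skew to $\{e,f\}$ in $M'$. So $\{e,y,f\}$ and the sets $\{e,x\}$ for $x\in X$ are circuits of $N$. Thus $y$ has exactly the neighbors $e$ and $f$, and each $x\in X$ has only the neighbor $e$. We put $e,y$ at the front of the path, add the index of $e$ to $I$, and attach the set $X$ to it. Every new edge other than $yf$ is incident with $e$, so (C2) holds.

In both cases we obtain a longer mixed chain starting at $e\in B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first bound the branch-width.

\begin{lemma}\label{lem:bw}
Every connected $n$-free matroid has branch-width less than $g$.
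\end{lemma}
\begin{proof}
We check that $\bw$ is a gauge. Only (P3) needs an argument. Join optimal branch-decompositions of the components of $M/e$ into one rooted tree, and add a new root whose children are the old root and $e$. We have $\lambda_M(\{e\})\le1$, and $\lambda_M(A)\le\lambda_{M/e}(A)+1$ whenever $e\notin A$. So $\bw(M)\le1+\max_K\bw(K)$, where $K$ ranges over the components of $M/e$. Now apply Theorem~\ref{thm:gauge}.
\end{proof}

The Erd\H{o}s--P\'osa argument below follows~\cite[Lemma 7.1]{HKLW}, whose method goes back to Robertson and Seymour~\cite{RS}. An Erd\H{o}s--P\'osa theorem for binary matroids, with low-rank perturbations in place of hitting sets, was proved by Campbell et al.~\cite{CGHKMOW}. Lemma~\ref{lem:cut} allows us to use actual deletions and contractions.

\begin{lemma}\label{lem:EP}
Let $\mathcal{F}$ be an isomorphism-closed class of connected matroids with at least two elements each, let $k\ge1$, and let $M$ be $n$-free with $\bw(M)\le w$. Then either some minor of $M$ is a direct sum of $k$ members of $\mathcal{F}$, or we can remove at most $3ws(k-1)$ elements from $M$ so that no minor in $\mathcal{F}$ remains.
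\end{lemma}
\begin{proof}
We use induction on $k$. We may assume that $k\ge2$ and that $M$ has a minor in $\mathcal{F}$. Take a branch-decomposition of width at most $w$. Call a node $u$ \emph{full} if every minor of $M$ with ground set $A_u$ has a minor in $\mathcal{F}$. The root is full and the leaves are not. So there is a full node $u$ whose children $u_1,u_2$ are not full. For $i\in[2]$, write $A_i=A_{u_i}$, and let $M_i$ be a minor with ground set $A_i$ that has no minor in $\mathcal{F}$.

Apply Lemma~\ref{lem:cut} in $M$ to each of $E(M)\setminus A_u$, $A_1$, and $A_2$. We obtain subsets $R_0$, $R_1$, and $R_2$ of these three sets, each of size at most $ws$ and each with a prescribed way of being removed. The subsets are disjoint, so their removals commute.

Removing $R_0$ gives a matroid $M_u\oplus M_0$ with $E(M_u)=A_u$. Since $u$ is full, $M_u$ has a minor in $\mathcal{F}$. Removing $R_1$ and $R_2$ as well gives $M_1'\oplus M_2'\oplus M_0$ with $E(M_i')=A_i\setminus R_i$. Once $R_i$ has been removed from $M$, the set $A_i\setminus R_i$ is a separator, and so it carries only one minor. Hence $M_i'$ is also the matroid obtained from $M_i$ by removing $R_i$. In particular, $M_i'$ has no minor in $\mathcal{F}$.

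Apply induction to $M_0$. If it has a direct sum of $k-1$ members of $\mathcal{F}$ as a minor, then $M_u$ supplies one more summand. Otherwise, at most $3ws(k-2)$ further removals destroy all minors of $M_0$ in $\mathcal{F}$. As the members of $\mathcal{F}$ are connected, none is then a minor of the whole matroid.
\end{proof}

From now on, let $\mathcal{F}$ be the class of connected matroids that have both a circuit and a cocircuit of size at least $2n$. Let $\nu(M)$ be the largest $k$ such that some minor of $M$ is a direct sum of $k$ members of $\mathcal{F}$.

\begin{lemma}\label{lem:packing}
Every connected $n$-free matroid $M$ satisfies $\nu(M)<n^g$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:gauge}, it suffices to show that $p(M)=\lceil\log_n(\nu(M)+1)\rceil$ is a gauge. Properties (P1) and (P2) are clear. Let $|E(M)|\ge2$ and $e\in E(M)$. By Lemma~\ref{lem:basic}(4),
\[
\nu(M)-1\le\nu(M/e)=\sum_K\nu(K),
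\]
where $K$ ranges over the components of $M/e$.

Suppose that $\nu(K)\ge1$. Then $M|(K+e)$ has a circuit of size at least $2n$. By Lemma~\ref{lem:basic}(2) and (3), $M$ has a circuit $Z_K+e$ with $Z_K\subseteq K$ and $|Z_K|\ge n$. The sets $Z_K$ are skew circuits of $M/e$ and are independent in $M$. By Lemma~\ref{lem:theta} with $Q=\{e\}$, there are at most $n-1$ such components.

So a component $K$ maximizing $\nu(K)$ satisfies $\nu(M)+1\le(n-1)\nu(K)+2\le n(\nu(K)+1)$. This gives (P3).
\end{proof}

We can now prove the three theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $f_2(n)=3gs\,n^g$. The matroid $M$ is connected and $n$-free, so $\bw(M)<g$ by Lemma~\ref{lem:bw} and $\nu(M)<n^g$ by Lemma~\ref{lem:packing}. Apply Lemma~\ref{lem:EP} with $w=g$ and $k=n^g$. After removing at most $f_2(n)$ elements, no minor belongs to $\mathcal{F}$. In particular, no component does.
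\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_1(n)=f_2(n)+\sigma(2n)$, and let $M$ have none of the four minors. We may assume that $M$ is connected. Take $C$ and $D$ from Theorem~\ref{thm:structure}. For each component $K$ of $M/C\del D$, Lemma~\ref{lem:sparse} with $\Delta=2n$ applies to $K$ or to $K^*$, so $\cdd(K)\le\sigma(2n)$. Therefore $\cdd(M)\le|C\cup D|+\sigma(2n)\le f_1(n)$.
\end{proof}

Theorem~\ref{thm:classes} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:lower}.

\section{Comparison between the four classes}\label{sec:compare}

We show that each family is needed in Theorem~\ref{thm:main}.

\begin{lemma}
Let $n\ge4$. None of $M(F_n)$, $U_{n,2n}$, $M(C_{n,n})$, and $M^*(C_{n,n})$ is a minor of a member of one of the other three families.
\end{lemma}
\begin{proof}
Minors of uniform matroids are uniform, and the other three matroids are not. Conversely, those three families are graphic, and $U_{n,2n}$ is not binary.

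A simple connected minor of $M(C_{m,m})$ of rank at least two is a circuit. So neither $M(F_3)$ nor $M^*(C_{n,n})$ is a minor of $M(C_{m,m})$. Both $M(F_n)$ and $M^*(F_n)$ have an $M(F_3)$-minor, as their fundamental paths show. Together with duality, this settles the cases where the host is a fat cycle or its dual.

Order the edges of $F_m$ along its fundamental path. Every initial segment $X$ then satisfies $\lambda(X)\le1$. The existence of such an ordering passes to minors and duals. In any ordering of $M(C_{n,n})$, however, the shortest initial segment $X$ that meets two parallel classes has rank two and a spanning complement. So $\lambda(X)=2$, and neither $M(C_{n,n})$ nor its dual is a minor of $M(F_m)$.
\end{proof}

Uniform minors also force the bound in Theorem~\ref{thm:main} to be exponential. The construction uses sparse paving matroids. See Pendavingh and van der Pol~\cite{PvdP} for related counting results on uniform minors.

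\begin{lemma}\label{lem:exp}
For all sufficiently large $n$, some matroid with none of the four minors of Theorem~\ref{thm:main} has contraction-deletion-depth at least $2^{n/2}-2$.
\end{lemma}
\begin{proof}
Let $r=\lceil2^{n/2}\rceil$. Call two $r$-subsets of $[2r]$ \emph{adjacent} if they share $r-1$ elements. Mark each $r$-subset independently with probability $1/(2r^2)$. Let $\mathcal{H}$ consist of the marked sets that are adjacent to no marked set. Each $r$-subset lies in $\mathcal{H}$ with probability at least $1/(4r^2)$. The $r$-subsets outside $\mathcal{H}$ are the bases of a sparse paving matroid $M$.

A $U_{n,2n}$-minor gives disjoint sets $C$ and $S$, with $|C|=r-n$ and $|S|=2n$, such that $C\cup A\notin\mathcal{H}$ for all $n$-subsets $A$ of $S$. For fixed $C$ and $S$, we can greedily choose at least $\binom{2n}{n}/n^4$ of the sets $C\cup A$ at pairwise distance at least three in the adjacency graph. Their memberships in $\mathcal{H}$ are independent events. So $M$ has a $U_{n,2n}$-minor with probability at most
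\[
3^{2r}\exp\left(-\binom{2n}{n}\Big/(4n^4r^2)\right),
\]
which is less than $1$ for large $n$. Fix an $M$ with no such minor.

In every minor of $M$, circuits have size at least the rank and cocircuits have size at least the corank. This excludes the other three minors. It also shows that a minor of rank and corank at least three is connected: it has no coloops, and two components would each have rank at least the total rank minus one. Hence $M$ stays connected under any $r-3$ removals, and $\cdd(M)\ge r-2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that fans, uniform matroids, fat cycles, and the duals of fat cycles are exactly the obstructions to bounded contraction-deletion-depth in minor-closed classes of matroids. Our upper bound composes several exponential functions with the function of Theorem~\ref{thm:GRS}, and it is far from the lower bound of Lemma~\ref{lem:exp}.

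\begin{question}
Does Theorem~\ref{thm:main} hold with a singly exponential function? Does it hold with a polynomial for matroids representable over a fixed finite field?
\end{question}

Fans enter the proof of Theorem~\ref{thm:small} through Lemma~\ref{lem:sparse}, although every element of a fan lies in a triangle.

\begin{question}
Does Theorem~\ref{thm:small} remain true if only $U_{n,2n}$, $M(C_{n,n})$, and $M^*(C_{n,n})$ are excluded?
\end{question}

\end{document}
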